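# A short proof of the Brodzki–Plymen theorem for p-adic GL(n)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brodzki and Plymen showed that, in periodic cyclic homology, the Baum–Connes map for $p$-adic $GL(n)$ is induced by a deformation retraction of the smooth dual onto the tempered dual. We give a short proof which uses neither types nor affine Hecke algebras. It rests on a fibrewise criterion for isomorphism in periodic cyclic homology and on an interpolation formula. Both are proved in full.

## 1. Introduction

Let $F$ be a nonarchimedean local field of any characteristic, and let $G=GL(n,F)$. Let $\imath:\mathcal H\to\mathcal S$ be the inclusion of the Hecke algebra of $G$ in its Schwartz algebra. Write $\Pi$ for the smooth dual of $G$ and $\Pi^t$ for the tempered dual.

Periodic cyclic homology $HP_*$ is algebraic for $\mathcal H$, and is formed with the completed inductive tensor product for $\mathcal S$. Cohomology has complex coefficients and is graded by parity. The symbol $H_c^*$ denotes the direct sum of the cohomologies of the connected components. This is its meaning in [BP, Theorem 2.1 and §5.3].

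**Theorem** (Brodzki–Plymen [BP, Theorems 4.1, 2.1 and 2.3]).

**(a)** *The set $\Pi$ is naturally a complex manifold with infinitely many components, each isomorphic to some $\mathbb C^l\times(\mathbb C^\times)^k$. There is a deformation retraction $\rho:\Pi\to\Pi^t$.*

**(b)** *The Baum–Connes map $\mu$ lies in a commutative diagram*

$$
\begin{array}{ccc}
K_*^{\rm top}(G)&\xrightarrow{\ \ \mu\ \ }&K_*(C_r^*(G))\\
{\scriptstyle \mathrm{ch}_L}\downarrow&&\downarrow{\scriptstyle \mathrm{ch}_R}\\
HP_*(\mathcal H)&\xrightarrow{\ \ \imath_*\ \ }&HP_*(\mathcal S)\\
{\scriptstyle \chi}\downarrow&&\downarrow{\scriptstyle \chi^t}\\
H_c^*(\Pi)&\xrightarrow{(\rho^*)^{-1}}&H_c^*(\Pi^t).
\end{array}
$$

*All four maps of the lower square are isomorphisms, and $\mathrm{ch}_R$ becomes an isomorphism after its source is tensored with $\mathbb C$.*

**(c)** *For each Bernstein component $\Omega$, the map $\chi$ restricts to an isomorphism $HP_*(\mathcal H(\Omega))\cong H^*(\Pi(\Omega))$.*

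As in [BP], the map $\mathrm{ch}_L$ is defined as $\imath_*^{-1}\circ\mathrm{ch}_R\circ\mu$. Lafforgue's theorem [La] that $\mu$ is bijective, which [BP] also quotes, then shows that $\mathrm{ch}_L\otimes\mathbb C$ is bijective. The proof of the Theorem does not use Lafforgue's result.

### Previous proofs

Bijectivity of $\imath_*$ goes back to Baum, Higson and Plymen [BHP]. The proof in [BP] uses Bushnell–Kutzko types to reduce $\mathcal H$ to affine Hecke algebras. It then applies the theorem of Baum and Nistor [BN], which relies on Lusztig's asymptotic algebra and on the theory of finite type algebras [KNS]. The Schwartz algebra and the Chern character are treated separately in [BP1] and [BP2].

Solleveld [So1] proved that $\imath_*$ is bijective for every reductive $p$-adic group. He used a refined Langlands classification, stratifications of the two duals, and excision for Fréchet algebras. He also showed that the Chern character defined through chamber homology makes the upper square commute, so that it equals $\mathrm{ch}_L$. In [So2] he computed the Hochschild homology of both algebras, using the structure of endomorphism algebras of progenerators. These results are more general than the Theorem. Dawydiak's recent comparison of $\mathcal H$ with the asymptotic Hecke algebra [Da] uses types together with [So2].

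### What is new

The new contribution is the proof. It uses none of the machinery just listed, and no earlier computation of the cyclic homology of $\mathcal H$ or $\mathcal S$. It has two ingredients.

1. A homomorphism of module-finite algebras which is bijective on rational Grothendieck groups is bijective on $HP_*$ (Proposition 2). Unlike the criterion of [BN], this requires no filtration and no matching of primitive ideals. It yields bijectivity of $\chi$ from the fact that standard modules form a basis of the Grothendieck group.

2. The algebra of smooth matrix functions in the Plancherel theorem is free over its invariant subalgebra, with a central basis (Lemma 3). Transfer then shows that $\chi^t$ is injective, and surjectivity follows from the diagram. So $HP_*(\mathcal S)$ needs no separate computation. The same transfer handles $\mathrm{ch}_R$.

Some ideas are borrowed. Induction over the base ring using excision comes from [BN]. Mapping to differential forms through families of induced representations appears in [So2]. The operator $\partial$ in Lemma 3 is Demazure's [De], and the kernel used there is a variant of the top double Schubert polynomial of Lascoux and Schützenberger.

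## 2. Standard facts

### Cyclic homology

Algebras are over $\mathbb C$. We call a homomorphism an *equivalence* if it is bijective on $HP_*$. A general reference is [Lo].

**(C1)** An extension of abstract algebras gives a natural six-term exact sequence in $HP_*$ [CQ]. Nilpotent algebras have $HP_*=0$ [Go]. Hence a surjection with nilpotent kernel is an equivalence, and so is the inclusion of an ideal with nilpotent quotient.

**(C2)** The functor $HP_*$ commutes with finite products, and the generalized trace gives $\operatorname{tr}:HP_*(M_m(A))\cong HP_*(A)$. This holds for abstract algebras and for unital Fréchet algebras. For unital algebras it also holds for Hochschild homology $HH_*$. If $e$ is a diagonal idempotent complex matrix of rank $c$, then $a\mapsto ae$ followed by $\operatorname{tr}$ is multiplication by $c$, already on chains.

**(C3)** The map $a_0\otimes\dots\otimes a_k\mapsto \frac1{k!}a_0\,da_1\cdots da_k$ induces $HP_*(\mathcal O(Y))\cong H^*(Y)$ for a smooth affine variety $Y$. For a compact manifold $Y$, it induces $HP_*(C^\infty(Y))\cong H^*(Y)$ and identifies $HH_k(C^\infty(Y))$ with the $k$-forms [Co].

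**Lemma 1 (transfer).** *Let $A\subset B$ be unital algebras, with $B$ free as a right $A$-module on $d$ central elements. Let $\lambda:B\to M_d(A)$ be the left regular representation. Then the composite*

$$HP_*(A)\longrightarrow HP_*(B)\xrightarrow{\ \operatorname{tr}\circ\lambda_*\ }HP_*(A)$$

*is multiplication by $d$. The same holds for $HH_*$. For Fréchet algebras with $\lambda$ continuous, it holds for $HP_*$, $HH_*$ and $K_*$.*

*Proof.* The basis is central, so $\lambda(a)=\operatorname{diag}(a,\dots,a)$ for $a\in A$. ∎

We shall use this together with the fact that a retract of an isomorphism is an isomorphism.

### Representations

For $z\in\mathbb C^\times$ put $\nu_z=z^{\operatorname{val}\circ\det}$. For each $m$, choose one unitary representative from each class of discrete series representations of $GL(m,F)$ modulo unramified twist.

A *shape* is a multiset $\omega=\{\omega_1,\dots,\omega_r\}$ of chosen representatives whose degrees $m$ add up to $n$. Fix an ordering of each shape, and let $t_i$ be the order of the finite cyclic group $\{z:\nu_z\omega_i\cong\omega_i\}$. Put $T=(\mathbb C^\times)^r$ and $T^u=(S^1)^r$. For $z\in T$, form the normalized parabolically induced representation

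$$I(z)=\nu_{z_1}\omega_1\times\dots\times\nu_{z_r}\omega_r .$$

Let $\Gamma$ be the finite group of transformations

$$z\mapsto(\zeta_1z_{w(1)},\dots,\zeta_rz_{w(r)}),\qquad \zeta_i^{t_i}=1,\quad w\in S_r,\quad \omega_{w(i)}=\omega_i. \tag{1}$$

Put $X=T/\Gamma$ and $X^u=T^u/\Gamma$. We add the subscript $\omega$ to these objects when needed.

**(R1) Langlands–Zelevinsky classification** ([Ze], [BW, Ch. XI], [Ku]). The class of $I(z)$ in the Grothendieck group of finite length representations depends only on the image of $z$ in $X$. These classes, indexed by $\bigsqcup_\omega X_\omega$, form a basis. Taking Langlands quotients gives a bijection $\bigsqcup_\omega X_\omega\to\Pi$. It maps $\bigsqcup_\omega X_\omega^u$ onto $\Pi^t$, and $I(z)$ is irreducible for $z\in T^u$.

Let $K$ run through the principal congruence subgroups of positive level. Let $\mathcal H_K\subset\mathcal S_K$ be the unital algebras of $K$-biinvariant functions.

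For a fixed shape, all the $I(z)$ act on one vector space, on which $GL(n,\mathfrak o_F)$ acts independently of $z$. Put $N=\dim I(z)^K$, and let $D_K$ be the set of shapes with $N>0$. The action on $I(z)^K$ defines a homomorphism

$$\pi_\omega:\mathcal H_K\to M_N(\mathcal O(T)).$$

**(R2) Bernstein centre** [Be1]. The functor $V\mapsto V^K$ identifies a product of finitely many Bernstein blocks with the category of $\mathcal H_K$-modules, and it kills the other blocks. The algebra $\mathcal H_K$ is a finite module over its centre, which is the ring of regular functions on the corresponding Bernstein components. The same holds for $K\times K\subset G\times G$. The centre acts on $I(z)^K$ by evaluation at the cuspidal support of $I(z)$.

**(R3) Plancherel theorem** [Wa]. The set $D_K$ is finite. Put $B_\omega=C^\infty(T^u,M_N(\mathbb C))$. The action on the spaces $I(z)^K$, for $z\in T^u$, gives an isomorphism of Fréchet algebras

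$$(\pi^t_\omega)_\omega:\ \mathcal S_K\xrightarrow{\ \sim\ }\prod_{\omega\in D_K}B_\omega^{\Gamma}.$$

Here $\Gamma$ acts on $B_\omega$ by continuous automorphisms of the form $(\gamma f)(\gamma z)=Uf(z)U^{-1}$, where $U:I(z)\to I(\gamma z)$ is a $G$-isomorphism.

By irreducibility and Schur's lemma, it follows that

$$\gamma z=z\quad\Longrightarrow\quad(\gamma f)(z)=f(z). \tag{2}$$

**(R4) Homological dimension** [Be2]. Every smooth representation of $G\times G$ has a projective resolution of length at most $2n$. It is obtained by tensoring with the cellular chain complex of the enlarged building.

## 3. A fibrewise criterion

For a unital algebra $A$, let $R(A)$ be the Grothendieck group of finite-dimensional $A$-modules, tensored with $\mathbb Q$.

**Proposition 2.** *Let $Z$ be a finitely generated commutative unital $\mathbb C$-algebra. Let $f:A\to B$ be a unital homomorphism of $Z$-algebras which are finite as $Z$-modules. If $f^*:R(B)\to R(A)$ is bijective, then $f$ is an equivalence.*

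*Proof.* Each simple finite-dimensional module is killed by a unique maximal ideal of $Z$. So the hypothesis says that

$$R(B/\mathfrak mB)\to R(A/\mathfrak mA)\ \text{ is bijective for every maximal ideal }\mathfrak m\subset Z. \tag{3}$$

This property passes to $f_J:A/JA\to B/JB$ for every ideal $J\subset Z$.

**Step 1: reduction to a domain.** By Noetherian induction, we may assume that $Z\neq0$ and that $f_J$ is an equivalence for every $J\ne0$. By (C1) and the five lemma, it then suffices to find one nonzero $g\in Z$ for which $gA\to gB$ is an equivalence.

Suppose that $gg'=0$ with $g,g'\neq0$. Then $gA$ maps onto $\ker\big(A/g'A\to A/(g,g')A\big)$, with square-zero kernel $gA\cap g'A$. The same holds for $B$. Since $f_{(g')}$ and $f_{(g,g')}$ are equivalences, so is $gA\to gB$. We may therefore assume that $Z$ is a domain.

**Step 2: $HP_*(gA)$ depends only on $A_g=A[1/g]$.** Fix $g\neq0$, and let $E$ be a $Z_g$-algebra which is finite as a module. Call a finitely generated $Z$-submodule $\Lambda\subset E$ *small* if it spans $E$ over $Z_g$ and $\Lambda^2\subset g\Lambda$. Small submodules are subalgebras. Any finitely generated spanning submodule becomes small after multiplication by a high power of $g$.

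If $\Lambda'\subset\Lambda$ are small, then $g^k\Lambda\subset\Lambda'$ for some $k$. This is an ideal in both algebras, and both quotients are nilpotent because $\Lambda^{k+1}\subset g^k\Lambda$. Hence $\Lambda'\to\Lambda$ is an equivalence. Any two small submodules contain a common third one, so the groups $HP_*(\Lambda)$ are canonically identified. Call the resulting group $h(E)$.

A $Z_g$-algebra homomorphism $E\to E'$, not necessarily unital, maps $g^k\Lambda$ into any given small submodule of $E'$ once $k$ is large. So $h$ is a functor. It has three properties.

- It satisfies (C2), and hence Lemma 1, because finite products of small submodules and matrices over them are small.
- It sends surjections with nilpotent kernel to isomorphisms, because the image of a small submodule under a surjection is small.
- We have $h(A_g)=HP_*(gA)$, naturally in $A$. Indeed, the image of $gA$ in $A_g$ is small. The kernel $Q$ of $gA\to A_g$ is killed by some $g^k$, so $Q^{k+1}\subset g^kAQ=0$.

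It remains to find $g\ne0$ for which $h(A_g)\to h(B_g)$ is bijective.

**Step 3: the generic fibre.** By Wedderburn's theorem, there are a finite extension $L$ of the fraction field of $Z$ and surjections with nilpotent kernels

$$\sigma:A\otimes_ZL\to\prod_{i=1}^aM_{m_i}(L),\qquad \tau:B\otimes_ZL\to\prod_{j=1}^bM_{n_j}(L).$$

Lift the upper left matrix units of the $a$ factors to orthogonal idempotents $e_1,\dots,e_a\in A\otimes_ZL$. After changing bases, the commuting idempotents $\tau f(e_i)$ are diagonal. Let $c_{ij}$ be the rank of the $j$-th component of $\tau f(e_i)$.

Choose a basis of $L$ over the fraction field which contains $1$. For sufficiently divisible $g\neq0$, its $Z_g$-span $C$ is a ring, and the preceding paragraph holds with $C$ in place of $L$. To arrange this, first clear the denominators in the finitely many coefficients and equations involved. The cokernels of $\sigma$ and $\tau$, and suitable powers of their kernels, are then finitely generated torsion modules. They vanish once $g$ is made more divisible.

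Specialize along any character $C\to\mathbb C$, and let $\mathfrak m$ be its kernel in $Z$. The maps $\sigma$ and $\tau$ remain surjective with nilpotent kernels. They therefore list the simple modules of $A/\mathfrak mA$ and $B/\mathfrak mB$. The multiplicity of the $i$-th simple module in a finite-dimensional $A/\mathfrak mA$-module is the rank of $e_i$ on it. So $(c_{ij})$ is the matrix of the map (3), and it is invertible over $\mathbb Q$.

Define $\varepsilon:C^a\to A\otimes_ZC$ by $\varepsilon(x)=\sum_i x_ie_i$, and write $f_C=f\otimes_ZC$. By (C2), $h(\sigma\varepsilon)$ is the identity of $h(C)^a$, and

$$h(\tau f_C\,\varepsilon):h(C)^a\to h(C)^b$$

is given by the transpose of $(c_{ij})$. Since $h(\sigma)$ and $h(\tau)$ are bijective, so are $h(\varepsilon)$ and $h(f_C)$.

Finally, $C$ is finite free over $Z_g$. Tensoring its regular representation with $A$ and with $B$ gives transfers which commute with $f$. By Lemma 1, the map $h(A_g)\to h(B_g)$ is a retract of $h(f_C)$, so it is bijective. ∎

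## 4. Freeness over the invariants

Fix a shape $\omega\in D_K$.

**Lemma 3.** *Let $B$ be $\mathcal O(T)$ or $B_\omega$. Then $B$ is free over $B^\Gamma$ on $|\Gamma|$ scalar monomials. For $B_\omega$, the coordinate maps are continuous.*

*Proof.* Write $i\prec j$ if $i<j$ and $\omega_i=\omega_j$. For $\gamma$ as in (1), put $\operatorname{sgn}\gamma=\operatorname{sgn}w$. Define

$$\Delta=\prod_{i\prec j}(z_i^{t_i}-z_j^{t_j}),\qquad \partial f=\sum_{\gamma\in\Gamma}\gamma(f/\Delta)=\frac1\Delta\sum_{\gamma\in\Gamma}\operatorname{sgn}(\gamma)\,\gamma f .$$

*The operator $\partial$ maps $B$ into $B^\Gamma$.* The polynomial $\Delta$ is a product of distinct factors $z_i-\zeta z_j$ with $\zeta^{t_i}=1$. The zero set of such a factor is fixed pointwise by the element $(z_i,z_j)\mapsto(\zeta z_j,\zeta^{-1}z_i)$ of $\Gamma$, which has sign $-1$. Property (2), which is trivially true for $\mathcal O(T)$, shows that the anti-invariant function $\sum_\gamma\operatorname{sgn}(\gamma)\gamma f$ vanishes on this set.

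We can therefore divide by the factor. In the smooth case this is Hadamard's lemma, since near its zero set the factor is a real coordinate times a nowhere vanishing function. By continuity, the quotient still vanishes on the zero sets of the other factors, so we can divide by each of them in turn. Thus $\partial f\in B$, and it is invariant by its definition. In the smooth case, $\partial$ is continuous by the closed graph theorem.

*Dual bases.* Consider the kernel

$$\kappa(z,y)=\prod_{i\prec j}(z_i^{t_i}-y_j^{t_j})\ \prod_{i=1}^r\Big(\frac1{t_i}\sum_{m=0}^{t_i-1}(z_i/y_i)^m\Big).$$

Put $y=\gamma z$, with $\gamma$ as in (1). If $w\ne1$, then $w(j)\prec j$ for some $j$, and the first product vanishes. If $w=1$ and some $\zeta_i\neq1$, the second product vanishes. If $\gamma=1$, the value is $\Delta(z)$.

Expand $\kappa(z,y)=\sum_\alpha a_\alpha(z)b_\alpha(y)$, where $a_\alpha$ runs through the monomials $z^\alpha$ with

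$$0\le\alpha_i<t_i\,\big(1+\#\{j:i\prec j\}\big).$$

There are exactly $|\Gamma|$ such monomials. The values just computed give

$$\sum_\alpha\gamma'(a_\alpha)\,\gamma(b_\alpha/\Delta)=\delta_{\gamma'\gamma}\qquad(\gamma,\gamma'\in\Gamma). \tag{4}$$

So the square matrices $(\gamma a_\alpha)_{\gamma,\alpha}$ and $(\gamma(b_\alpha/\Delta))_{\alpha,\gamma}$ of rational functions are mutually inverse. Multiplying them in the other order gives $\partial(b_\alpha a_\beta)=\delta_{\alpha\beta}$. Since $\partial$ is $B^\Gamma$-linear, the $a_\alpha$ are independent over $B^\Gamma$.

Now take $\gamma'=1$ in (4), multiply by $\gamma f$, and sum over $\gamma$. This gives

$$f=\sum_\alpha a_\alpha\,\partial(b_\alpha f)\qquad(f\in B).$$

So the $a_\alpha$ form a basis, with coordinate maps $f\mapsto\partial(b_\alpha f)$. ∎

## 5. Proof of the Theorem

**Step 1: the geometry.** Identify $\Pi$ with $\bigsqcup_\omega X_\omega$ by (R1). Suppose that $\omega$ has $k$ distinct members. For each such member $\eta$, take the non-leading coefficients of the polynomial $\prod_{\omega_i=\eta}(x-z_i^{t_i})$. By the theorem on symmetric functions, these give an isomorphism

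$$X_\omega\cong\mathbb C^{r-k}\times(\mathbb C^\times)^k .$$

There are infinitely many shapes, because $\mathfrak o_F^\times$ has infinitely many characters. The homotopy $z_i\mapsto z_i|z_i|^{-s}$, for $0\le s\le1$, commutes with $\Gamma$. It retracts $T$ onto $T^u$, and so defines $\rho:\Pi\to\Pi^t$.

Other choices of representatives and orderings only permute the coordinates and multiply them by numbers of modulus one. So the complex structure and the retraction are canonical. The local Langlands correspondence sends the Langlands quotient at $z$ to the direct sum of the parameters of the $\nu_{z_i}\omega_i$. Hence they are the complex structure and the retraction of [BP]. This proves (a).

In Steps 2–4 we fix $K$.

**Step 2: the lower square.** For $\omega\in D_K$, (C2) and (C3) give maps

$$\theta=\operatorname{tr}\circ(\pi_\omega)_*:HP_*(\mathcal H_K)\to H^*(T),\qquad
\theta^t=\operatorname{tr}\circ(\pi^t_\omega)_*:HP_*(\mathcal S_K)\to H^*(T^u).$$

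On $\mathcal H_K$, the map $\pi_\omega^t$ is $\pi_\omega$ followed by restriction to $T^u$. Hence $\theta^t\circ\imath_*=\mathrm{res}\circ\theta$.

The inclusion of scalar functions $j:C^\infty(T^u)\to B_\omega$ is $\Gamma$-equivariant, and $\operatorname{tr}\circ j_*=N$. So $\operatorname{tr}=Nj_*^{-1}$ is equivariant. Since $\pi_\omega^t$ lands in $B_\omega^\Gamma$, the map $\theta^t$ lands in $H^*(T^u)^\Gamma=H^*(X^u)$. Since $\mathrm{res}$ is an equivariant isomorphism, $\theta$ lands in $H^*(T)^\Gamma=H^*(X)$.

Call the resulting maps $\chi_\omega^t$ and $\chi_\omega$. Collecting them over $D_K$, we obtain

$$\chi:HP_*(\mathcal H_K)\to\bigoplus_{\omega\in D_K}H^*(X_\omega),\qquad \chi^t:HP_*(\mathcal S_K)\to\bigoplus_{\omega\in D_K}H^*(X^u_\omega).$$

Restriction from $X$ to $X^u$ is inverse to $\rho^*$, so

$$\chi^t\circ\imath_*=(\rho^*)^{-1}\circ\chi. \tag{5}$$

**Step 3: $\chi$ is bijective.** Put $d=|\Gamma|$. By Lemma 3, we have the regular representation $\lambda:\mathcal O(T)\to M_d(\mathcal O(X))$. Apply it to the entries of each $\pi_\omega$ to get a unital homomorphism

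$$f:\mathcal H_K\to\mathcal B:=\prod_{\omega\in D_K}M_{N_\omega d_\omega}(\mathcal O(X_\omega)).$$

By Lemma 1, the $\omega$-component of $f_*$ is $d_\omega\chi_\omega$. So it suffices to check the hypotheses of Proposition 2 for $f$.

Let $Z$ be the centre of $\mathcal H_K$. By (R2), $\pi_\omega$ maps $Z$ to $\Gamma$-invariant scalar functions, so $f$ is a homomorphism of $Z$-algebras. Let $(M,\xi)$ be the cuspidal support of $\omega_1\otimes\dots\otimes\omega_r$. The map $T\to\operatorname{Spec}Z$ is the closed embedding of $T$ in the torus of unramified characters of $M$, followed by the finite map $\psi\mapsto(M,\psi\xi)$. Hence $\mathcal O(T)$ is finite over $Z$, and so are $\mathcal O(X)$ and $\mathcal B$.

The simple $\mathcal B$-modules are the evaluations at the points $x\in X_\omega$, for $\omega\in D_K$. Let $\mathfrak m_x\subset\mathcal O(X)$ be the maximal ideal of $x$. The simple module at $x$ pulls back to

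$$\mathbb C^N\otimes\big(\mathcal O(T)/\mathfrak m_x\mathcal O(T)\big),$$

with $\mathcal H_K$ acting through $\pi_\omega$. The second factor has dimension $d$, and its composition factors over $\mathcal O(T)$ are evaluations at points above $x$. So the pulled-back module has class $d\,[I(z)^K]$, for any $z$ above $x$. By (R1) and (R2), these classes form a basis of $R(\mathcal H_K)$. Thus $f^*$ is bijective, and Proposition 2 applies.

**Step 4: $\chi^t$ and $\imath_*$ are bijective.** By Lemmas 1 and 3, each map $HP_*(B_\omega^\Gamma)\to HP_*(B_\omega)$ is injective. So $\chi^t$ is injective, by (R3). It is surjective by (5) and Step 3. Equation (5) now shows that $\imath_*$ is bijective.

**Step 5: passage to the limit.** We claim that

$$HH_j(\mathcal H_K)=HH_j(\mathcal S_K)=0\qquad\text{for all }j>2n\text{ and all }K.$$

The algebra $\mathcal H_K\otimes\mathcal H_K^{\rm op}$ is the Hecke algebra of $(G\times G,K\times K)$. It has global dimension at most $2n$ by (R2) and (R4), which proves the claim for $\mathcal H_K$. By Lemmas 1 and 3, $HH_j(B_\omega^\Gamma)$ embeds in $HH_j(B_\omega)$. This is the space of $j$-forms on a torus of dimension at most $n$, which proves the claim for $\mathcal S_K$.

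The cyclic complexes of $\mathcal H$ and $\mathcal S$ are the unions of those of the $\mathcal H_K$ and the $\mathcal S_K$. To see this for $\mathcal S$, note that each $\mathcal S_K$ is complemented in the next, by averaging over $K\times K$. So $\mathcal S$ is a countable direct sum of Fréchet spaces, and the completed inductive tensor product commutes with direct sums [Gr].

By the claim and Connes' exact sequence, the periodicity map $HC_{j+2}\to HC_j$ is bijective for $j\geq2n$. This holds at every level $K$, and hence for the unions. So $HP_i=HC_{2n+i}$ for $i=0,1$ and for all these algebras. Therefore

$$HP_*(\mathcal H)=\varinjlim HP_*(\mathcal H_K),\qquad HP_*(\mathcal S)=\varinjlim HP_*(\mathcal S_K).$$

Shrinking $K$ only borders the matrices $\pi_\omega(a)$ and $\pi^t_\omega(a)$ with zeros, which does not change generalized traces. So $\chi$ and $\chi^t$ pass to the limit. Every shape lies in some $D_K$, so Steps 2–4 give the lower square of (b), with all four maps bijective.

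Write $\mathcal H=\mathcal H(\Omega)\times\mathcal H'$, where $\mathcal H'$ is the sum of the other Bernstein ideals. If $X_\omega\subset\Pi(\Omega)$, then $\pi_\omega$ kills $\mathcal H'$. Otherwise it kills $\mathcal H(\Omega)$. So the isomorphism $\chi$ respects this decomposition, which proves (c).

**Step 6: the upper square.** We recall the definition of $\mathrm{ch}_R$. Each $\mathcal S_K$ is dense and closed under holomorphic functional calculus in the $K$-biinvariant part of $C_r^*(G)$ [Vi]. Hence $K_*(C_r^*(G))=\varinjlim K_*(\mathcal S_K)$, and $\mathrm{ch}_R$ is the limit of the Chern characters of the Fréchet algebras $\mathcal S_K$.

By Lemmas 1 and 3 and the naturality of the Chern character, the map

$$K_*(B_\omega^\Gamma)\otimes\mathbb C\to HP_*(B_\omega^\Gamma)$$

is a retract of the corresponding map for $B_\omega$. The latter is the classical Chern isomorphism $K^*(T^u)\otimes\mathbb C\cong H^*(T^u)$. By (R3) and Step 5, $\mathrm{ch}_R\otimes\mathbb C$ is therefore bijective.

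Since $\imath_*$ is bijective, $\mathrm{ch}_L=\imath_*^{-1}\circ\mathrm{ch}_R\circ\mu$ is defined, and it is the unique map making the upper square commute. This proves (b). ∎
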